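\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bj}{\mathbf j}

\title[Rigidity of shadowable hyperbolic singularities]{Rigidity of hyperbolic singularities attached to shadowable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which hyperbolic singularities of four-dimensional $C^\infty$ flows can be attached to a chain recurrent set with the standard shadowing property. They are exactly those whose stable and unstable eigenvalues are nonreal and have commensurable imaginary parts. If the flow has the standard shadowing property on the whole manifold, an attached hyperbolic singularity also forces infinitely many chain classes. In particular, a chain recurrent $C^\infty$ flow with this property on a closed four-manifold has no hyperbolic singularity. For analytic flows we prove, in every dimension, that nonreal stable and nonreal unstable eigenvalues are necessary. The spectral restriction fails in every finite smoothness class.
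\end{abstract}

\maketitle

\section{Introduction}

A flow has the shadowing property when its approximate trajectories stay close to exact ones. Hyperbolic sets have this property, and its Lipschitz version characterizes structural stability \cite{PPT}. A singularity accumulated by regular recurrent orbits is incompatible with uniform hyperbolicity, and one would like to know whether it is incompatible with shadowing as well.

Komuro \cite{Ko} proved that it is for geometric Lorenz attractors, and Wen and Wen \cite{WW} extended this to singular hyperbolic sets. Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} looked for an obstruction which involves only the singularity. They found one when its stable or unstable dimension is one, which settles the problem on manifolds of dimension at most three, and they conjectured that hyperbolicity of the singularity is always enough. Murakami \cite{Mu} disproved the conjecture with a $C^\infty$ flow on $S^4$ which has the standard shadowing property on its chain recurrent set. The attached singularity has the very special eigenvalues $\pm\log 7\pm\pi i$.

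This leaves two questions. Which singularities admit such an example? And can shadowing hold on the whole manifold, for instance for a chain recurrent flow? We study both in the setting of \cite{Mu}, and show that the conjecture is true there except in rigid circumstances.

Let $\phi$ be the flow of a vector field $X$ on a closed Riemannian manifold $M$. A map $\xi:\R\to M$ is a {\it $d$-pseudotrajectory} if $\dist(\xi(t+s),\phi_s(\xi(t)))<d$ for $t\in\R$ and $s\in[0,1]$. The flow has the {\it standard shadowing property} on a compact invariant set $\Lambda$ if every $\e>0$ admits $d>0$ with the following property. For each $d$-pseudotrajectory $\xi$ in $\Lambda$ there are $x\in\Lambda$ and an increasing homeomorphism $f$ of $\R$ such that
\[
 \dist(\xi(t),\phi_{f(t)}(x))<\e,\qquad \Bigl|\frac{f(t)-f(t')}{t-t'}-1\Bigr|<\e\qquad(t\ne t').
\]
Dropping the second inequality gives the {\it oriented shadowing property}. We write $\CR(\phi)$ for the set of chain recurrent points. Its {\it chain classes} consist of points joined in both directions by $d$-pseudotrajectories for all $d>0$. As in \cite{ALRS}, {\it a chain recurrent set} is any compact invariant set $\Lambda$ with $\CR(\phi|_\Lambda)=\Lambda$; the set $\CR(\phi)$ is an example. A singularity is {\it attached} to a set if it is a limit of regular points of that set.

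\begin{thm}\label{thm.spectrum}
For a hyperbolic real $4\times4$ matrix $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some $C^\infty$ flow on a closed four-manifold has a singularity with linear part $A$ which is attached to a chain recurrent set with the standard shadowing property.
\item[(b)] The eigenvalues of $A$ are $-\lambda\pm i\omega$ and $\mu\pm i\omega'$, where $\lambda,\mu,\omega,\omega'>0$ and $\omega/\omega'$ is rational.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.global}
Let a $C^\infty$ flow $\phi$ on a closed four-manifold $M$ have the standard shadowing property on $M$. If a hyperbolic singularity is attached to $\CR(\phi)$, then its chain class is accumulated by other chain classes. In particular, if $\CR(\phi)=M$, then $\phi$ has no hyperbolic singularity.
\end{thm}

Neither theorem assumes any hyperbolicity away from the singularity. The flow of \cite{Mu} has finitely many chain classes, so it does not have the standard shadowing property on $S^4$.

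Part of Theorem \ref{thm.spectrum} holds in all dimensions for analytic flows. On the other hand, no finite amount of smoothness is sufficient for it.

\begin{thm}\label{thm.analytic}
Let a hyperbolic singularity of a real analytic flow be attached to a chain recurrent set with the standard shadowing property. Then it has a nonreal stable eigenvalue and a nonreal unstable eigenvalue.
\end{thm}

\begin{thm}\label{thm.finite}
For each integer $r\ge1$, some $C^r$ vector field on $S^4$ has a hyperbolic singularity with real eigenvalues which is attached to a chain recurrent set with the standard shadowing property.
\end{thm}

\begin{rk}
The conjecture in \cite{ALRS} is formulated for oriented shadowing. Our obstructions use the control of time in the standard shadowing property, and we make no claim about the oriented one. We also do not classify the admissible spectra in dimensions above four.
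\end{rk}

The main difficulty is that the invariant manifolds of the singularity might have contact of infinite order along every homoclinic orbit, so that no computation with jets would apply. We exclude this by comparing the entropy created by shadowing with Yomdin's bounds \cite{Yo,Gr} on the complexity of smooth curves. The idea that the unexpanded part of a curve carries no entropy is taken from Buzzi, Crovisier and Sarig \cite{BCS} and Burguet \cite{Bu}. Entropy produced by standard shadowing was recently studied by Jain, Oprocha and Rego \cite{JOR}. That spiralling can help shadowing along a nontransverse connection was found by Pilyugin and Tikhomirov \cite{PT}. For Theorem \ref{thm.global} we use the return map of Shilnikov \cite{Sh}, and a center direction as an obstruction to shadowing, in the spirit of \cite{BDT}.

\section{Preliminaries}\label{sec.prelim}

Here we reduce the obstructions to three propositions. Until the end of Section \ref{sec.global} we assume:
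\begin{enumerate}
\item[{\bf (H)}] $\phi$ is a $C^\infty$ flow with the standard shadowing property on a compact invariant set $\Lambda$, and $\sigma$ is a hyperbolic singularity attached to $\CR(\phi|_\Lambda)$.
\end{enumerate}
For Theorem \ref{thm.global} we take $\Lambda=M$. Hypothesis (H) is preserved by reversing time. Let $\cC$ be the chain class of $\sigma$ for $\phi|_\Lambda$, and let $\cH$ be the set of homoclinic orbits of $\sigma$ in $\Lambda$. The letters $C$ and $c$ denote positive constants which may change from line to line. The first assertion below is essentially contained in \cite{ALRS}.

\begin{lem}\label{lem.glue}
The set $\cH$ is infinite. For a finite subset of $\cH$ and $\e>0$ there is $T_0$ with the following property. Given $\gamma_0,\dots,\gamma_k$ in this subset and $T_1,\dots,T_k\ge T_0$, some element of $\cH$ follows $\gamma_0,\dots,\gamma_k$ in turn within distance $\e$, and its $i$-th passage by $\sigma$ lasts between $(1-\e)T_i$ and $(1+\e)T_i$.
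\end{lem}

\begin{proof}
Fix a closed neighborhood of $\sigma$ containing no other full orbit. A sufficiently fine closed chain through a regular point must leave it. Taking this point near $\sigma$, we obtain a fine pseudotrajectory in $\Lambda$ which leaves the neighborhood and rests at $\sigma$ for large $|t|$. Its shadowing orbit is homoclinic, so $\cH\ne\emptyset$.

For the second assertion, cut the orbits $\gamma_i$ very close to $\sigma$, insert rests at $\sigma$ of the required lengths, and shadow. Orbits making different numbers of turns along one loop are distinct, so $\cH$ is infinite.
\end{proof}

In particular $W^s(\sigma)$ and $W^u(\sigma)$ have dimension at least two. If $\dim M=4$, they are surfaces. We call a regular orbit lying in two invariant surfaces {\it nontangent} if their tangent planes along it are different.

\begin{pro}\label{pro.nontangent}
Let $\dim M=4$. Let $O$ be either $\sigma$ or a hyperbolic closed orbit in $\cC$ with $\dim W^u(O)=2$. Then $\Lambda$ contains a nontangent orbit of $W^u(O)\cap W^s(\sigma)$.
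\end{pro}

\begin{pro}\label{pro.spectrum}
Let $\dim M=4$. If $\cH$ contains a nontangent orbit, then $DX(\sigma)$ satisfies condition {\rm(b)} of Theorem \ref{thm.spectrum}.
\end{pro}

Together they prove that (a) implies (b). The first step toward Theorem \ref{thm.global} is the following.

\begin{pro}\label{pro.closed}
If $\dim M=4$ and $\Lambda=M$, then $\cC$ contains no hyperbolic closed orbit.
\end{pro}

Section \ref{sec.nontangent} proves Proposition \ref{pro.nontangent}. Section \ref{sec.passage} proves the other two propositions and Theorem \ref{thm.analytic}. Section \ref{sec.global} proves Theorem \ref{thm.global}, and Section \ref{sec.examples} gives the examples for Theorems \ref{thm.spectrum} and \ref{thm.finite}.

\section{Construction of a nontangent orbit}\label{sec.nontangent}

We use the reparametrization lemma of Yomdin and Gromov \cite{Yo,Gr} for curves. For each $r$ there is $C_r$ with the following property. If $g:[0,1]\to\R^3$ satisfies $|g^{(r)}|\le1$ and $B$ is a unit ball, then $g^{-1}(B)$ is covered by the images of at most $C_r$ maps $\psi:[0,1]\to[0,1]$ such that $|\psi'|\le1$ and $|(g\circ\psi)^{(j)}|\le1$ for $1\le j\le r$.

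Let $R$ be a $C^\infty$ diffeomorphism between open subsets of $\R^3$, and let $E$ be a compact subset of its domain. For a point $z$ of a smooth compact arc $U$, let $v_j(z)$ be the norm of $D_zR^j$ on $T_zU$.

\begin{lem}\label{lem.yomdin}
For each $\chi>0$ there is $\eta>0$ such that the following holds for every $U$ and all $a,\eta'>0$ and $D\ge1$. Let $0\le i\le L$, and let $B_0,\dots,B_i$ be balls of radius $\eta$. Consider the points $z\in U$ with $R^jz\in E$ for $0\le j\le L$ and
\[
 R^jz\in B_j\quad(0\le j\le i),\qquad v_j(z)\le De^{a(j-i)}v_i(z)\quad(i\le j\le L).
\]
Any $(L,\eta')$-separated set of such points has at most $Ce^{a(L-i)+\chi L}$ elements, where $C$ does not depend on $i$, $L$ or the balls.
\end{lem}

\begin{proof}
Let $K\ge2$ bound $\|DR\|$ near $E$. Choose $r$, and then $m$, so large that
\[
 N=\bigl\lceil(2K^m)^{1/(r-1)}\bigr\rceil\quad\text{satisfies}\quad 2rC_rN^2\le e^{\chi m}.
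\]
A {\it piece of level $k$} is a map $p:[0,1]\to U$ such that the derivatives of $R^{km}\circ p$ of orders $1,\dots,r$ are at most $\eta$, and $|(R^j\circ p)'|\le K^m\eta$ for $j\le km$. We cover the points under consideration by pieces, level by level, discarding pieces which contain none of them. At level zero a bounded number suffices.

For a piece of level $k$ put $g=\eta^{-1}R^{(k+1)m}\circ p$. If $\eta$ is small in terms of $R,E,r,m$, then $g$ is defined, and its derivatives of orders $1,\dots,r$ are at most $2K^m$. Divide $[0,1]$ into $N$ equal intervals and apply the reparametrization lemma on each. Thus the preimage under $g$ of a unit ball is covered by $C_rN$ pieces of level $k+1$. As long as $(k+1)m\le i$, only one ball is needed.

At the last level with $km\le i$, divide each piece into $\lceil K^mDe^{a(L-i)}\rceil$ equal parts and rescale them. At the points under consideration we now have $|(R^j\circ p)'|\le\eta$ for $i\le j\le L$. Further reparametrizations preserve this inequality. So from now on we need only cover the set $\{|g'|\le1\}$.

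On each of the $N$ intervals, $g'$ is within $1$ of a polynomial $P$ of degree at most $r-2$. The set $\{|P|\le2\}$ has at most $r$ components there, and $|g'|\le3$ on each. Hence $g(\{|g'|\le1\})$ lies in $2rN$ unit balls. Each further level therefore multiplies the number of pieces by at most $2rC_rN^2\le e^{\chi m}$.

At the last level with $km\le L$ there are at most $Ce^{a(L-i)+\chi L}$ pieces. On each of them the maps $R^j\circ p$, $j\le L$, have a common Lipschitz constant. So each contains a bounded number of $(L,\eta')$-separated points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.nontangent}]
Take $\gamma\in\cH$ and a small smooth cross-section $\Sigma\subset\R^3$ meeting $\gamma$ at $0$. Let $R$ be the return map to $\Sigma$ along orbits which make one turn near $\gamma\cup\{\sigma\}$. It is a smooth diffeomorphism between open sets. Fix a small $\tau_0$ and then a large $T_1$. For $\tau\in[\tau_0,2\tau_0]$ consider the compact set
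\[
 E_\tau=\{z\in\cC\cap\Sigma;\ |z|\le\tau,\ |Rz|\le\tau,\ \text{the return time of $z$ is at most }T_1+\tau\}.
\]
Let $H(\tau)$ be the topological entropy of $R$ on the maximal invariant subset of $E_\tau$. Apply Lemma \ref{lem.glue} to all finite words in two passage times $T$ and $2T$, and pass to limits. This gives $H(\tau)\ge\log2$.

Let $K$ bound $\|DR\|$ and $\|(DR)^{-1}\|$ on $E_{2\tau_0}$, and put
\[
 a=\tfrac12\log2,\qquad b=\frac{a}{a+\log K},\qquad \chi=\frac{ab}{10}.
\]
The function $H$ is finite and monotone, so there are $\tau<\tau'$ with $H(\tau')<H(\tau)+\chi$. For some $\eta'>0$ and arbitrarily large $L$, the maximal invariant set of $E_\tau$ contains an $(L,3\eta')$-separated set with at least $e^{(H(\tau)-\chi)L}$ elements.

Fix a small shadowing accuracy and the corresponding $d$. By compactness, every point of $\cC$ is reached from $O$, and reaches $\sigma$, by $d/2$-pseudotrajectories in $\Lambda$ of bounded length. Attach these to the ends of each of the separated segments, continue along $O$ in the past and at $\sigma$ in the future, and shadow. We obtain orbits in $\cC\cap W^u(O)\cap W^s(\sigma)$. They contain at least $e^{(H(\tau)-\chi)L}$ segments $z,\dots,R^Lz$ in $E_{\tau'}$ which are $(L,\eta')$-separated. Because the attached parts have bounded length, the points $z$ lie on finitely many smooth compact arcs of $W^u(O)\cap\Sigma$, independent of $L$. Likewise the points $R^Lz$ lie on finitely many arcs of $W^s(\sigma)\cap\Sigma$.

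Suppose that none of these orbits is nontangent. Then $D_zR^L$ maps the tangent line of the first arc to that of the second. So either $R^L$ does not expand the first line, or $R^{-L}$ does not expand the second. We count the segments of the first kind; those of the second kind are counted in the same way with $R^{-1}$.

Let $v_L(z)\le1$, and let $i$ maximize $\log v_j(z)-aj$ over $0\le j\le L$. Then $v_j\le e^{a(j-i)}v_i$ for $j\ge i$. The maximized quantity is nonnegative at $i$, is at most $-aL$ at $L$, and falls by at most $a+\log K$ in one step. Hence $L-i\ge bL$.

Let $\eta$ be given by Lemma \ref{lem.yomdin}. The orbit segments of length $i$ in $E_{\tau'}$ are covered by $Ce^{(H(\tau')+\chi)i}$ sequences of $\eta$-balls. Indeed, otherwise the proof of the variational principle would give an invariant measure on $E_{\tau'}$ with entropy above $H(\tau')$. Since $H(\tau')\ge2a$, Lemma \ref{lem.yomdin} bounds the number of our segments by
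\[
 \sum_{i\le(1-b)L}Ce^{(H(\tau')+\chi)i+a(L-i)+\chi L}\le Ce^{(H(\tau')+3\chi-ab)L}\le Ce^{(H(\tau)-6\chi)L}.
\]
For large $L$ this contradicts the lower bound.
\end{proof}

\section{Passages by the singularity}\label{sec.passage}

The next lemma replaces smooth linearization, which may fail because of resonances. It holds in any dimension and is proved by Sternberg's method \cite{St}.

\begin{lem}\label{lem.linear}
For each $k$ there are a neighborhood $Q$ of $\sigma$, a $C^k$ map $F:Q\to\R^n$ for some $n$, and an $n\times n$ matrix $B$ with the following properties. Every eigenvalue of $B$ is an unstable eigenvalue of $DX(\sigma)$. The map $F$ embeds $W^u_\loc(\sigma)$, on which $XF=BF$. Finally,
\begin{equation}\label{eq.linear}
 |F(\phi_T(z))-e^{TB}F(z)|\le Ce^{-cT}\qquad\text{whenever }\phi_{[0,T]}(z)\subset Q.
\end{equation}
If $X$ is analytic, so is $F$. The analogous statement, with powers of $B$, holds at a hyperbolic fixed point of a $C^\infty$ diffeomorphism.
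\end{lem}

\begin{proof}
Choose coordinates $z=(x,y)$ with $W^s_\loc=\{y=0\}$ and $W^u_\loc=\{x=0\}$. Fix large integers $N$ and $N'$, with $N'$ much larger than $N$ and $k$. The derivation $X$ acts on the finite-dimensional space of $N'$-jets of functions vanishing at $\sigma$. Let the components of a polynomial map $F_0$ be a basis of the sum of the generalized eigenspaces belonging to the unstable eigenvalues of $DX(\sigma)$. Then $DF_0(\sigma)$ is injective on $E^u$, and for a matrix $B$ as required the error $g_0=XF_0-BF_0$ vanishes to order $N'$ at $\sigma$.

Let $\mathcal J$ denote the Taylor polynomial in $y$ of degree less than $N$, with coefficients depending on $x$. Put
\begin{gather*}
 F_1(x,y)=-\int_0^\infty e^{tB}g_0(\phi_{-t}(0,y))\,dt,\qquad g_1=(X-B)(F_0+F_1),\\
 F_2=\int_0^\infty e^{-tB}\mathcal J(g_1\circ\phi_t)\,dt.
\end{gather*}
Both integrals run along orbits which tend to $\sigma$ exponentially, and the derivatives of the flow grow at most exponentially. For large $N'$, they therefore converge with any prescribed number of derivatives, and vanish to high order at $\sigma$. In the analytic case they converge on a complex neighborhood.

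Integration by parts shows that $g_1$ vanishes on $W^u_\loc$, and hence so does $F_2$. As $X$ preserves the ideal of functions which are $O(|y|^N)$, we also have $\mathcal J(X-B)F_2=-\mathcal Jg_1$. Thus $F=F_0+F_1+F_2$ satisfies $XF-BF=O(|x||y|^N)$.

Along a segment of length $T$ in $Q$ we have $|x(t)|\le Ce^{-ct}$ and $|y(t)|\le Ce^{-c(T-t)}$, with $c$ independent of $N$. For large $N$, variation of constants gives \eqref{eq.linear}. For a diffeomorphism, use sums in place of the integrals.
\end{proof}

Choose a Euclidean norm for which $\frac{d}{dt}\log|e^{tB}v|\ge c$. For small $\rho>0$, the set $\{|F|=\rho\}$ is a cross-section near $W^u_\loc(\sigma)$, which every orbit of $W^u_\loc(\sigma)\setminus\{\sigma\}$ meets once. For $v\ne0$ define $\tau(v)$ by $|e^{\tau(v)B}v|=\rho$, and put $\pi(v)=e^{\tau(v)B}v$.

If the unstable eigenvalues are real, then $\tau$ and $\pi$ are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. Recall from \cite{vdD} that bounded definable curves have one-sided limits, that definable maps do not increase dimension, and that $\dim(\overline E\setminus E)<\dim E$ for a nonempty definable set $E$.

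For $\gamma\in\cH$, let $U$ be a small neighborhood of the point of $\gamma$ in $W^u_\loc(\sigma)\cap\{|F|=\rho\}$. Let $G=\phi_{t_0}$ take that point along $\gamma$ into $W^s_\loc(\sigma)$.

\begin{proof}[Proof of Theorem \ref{thm.analytic}]
By reversing time, it suffices to exclude the case where all unstable eigenvalues are real. Let $u=\dim W^u(\sigma)$ and fix $\gamma\in\cH$. Take an analytic map $q$ into $U$, defined near $F(U)$, with $q\circ F=\mathrm{id}$ on $U$. After shrinking the domains, the partial maps
\[
 \Theta=\tau\circ F\circ G:U\to\R,\qquad \Phi=q\circ\pi\circ F\circ G:U\to U
\]
are definable. So the image $\mathcal T\subset\R^u$ of $(\Theta,\Theta\circ\Phi,\dots,\Theta\circ\Phi^{u-1})$ has dimension at most $u-1$.

Consider a homoclinic orbit which follows $\gamma$ closely $u+1$ times. It crosses the section at $z_0\in U$ and at $z_i=\phi_{T_i}(Gz_{i-1})$, $1\le i\le u$, and $\dist(z_i,U)\le Ce^{-cT_i}$. Choose $K$ with $\|e^{TB}\|e^{-cKT}\le e^{-cT}$ for large $T$. If all $T_i$ are large and $T_{i-1}>KT_i$, then \eqref{eq.linear} gives, by induction on $i$,
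\[
 |z_i-\Phi^i(z_0)|+|T_i-\Theta(\Phi^{i-1}(z_0))|\le Ce^{-cT_i}.
\]
Thus $(T_1,\dots,T_u)$ is within distance $1$ of $\mathcal T$.

Let $V$ be the open cone of $t\in\R_{>0}^u$ with $t_{i-1}>Kt_i$ for all $i$. For $t\in V$ and $s\to0^+$, Lemma \ref{lem.glue} gives such orbits with $s(T_1,\dots,T_u)\to t$. Hence $V\times\{0\}\subset\overline E\setminus E$, where $E=\{(sT,s);\ T\in\mathcal T,\ s>0\}$. This is impossible because $\dim E\le u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.spectrum}]
Let $\gamma\in\cH$ be nontangent.

{\it The eigenvalues are nonreal.} Suppose that the unstable ones are real. Parametrize the arc $U$ by $t$, with $t=0$ on $\gamma$. By nontangency, the distance from $G(t)$ to $W^s_\loc(\sigma)$ is at least $c|t|$. So if the orbit of $G(t)$ stays in $Q$ for time $T$, then $|t|\le Ce^{-cT}$. The rate here and the growth rate of $e^{TB}$ do not depend on $k$ in Lemma \ref{lem.linear}. For large $k$, a Taylor polynomial $P$ of $F\circ G|_U$ therefore satisfies
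\[
 F(\phi_T(G(t)))=e^{TB}P(t)+o(1)\qquad(T\to\infty).
\]
Take any $\gamma'\in\cH$, and let $z'$ be its point in $W^u_\loc(\sigma)\cap\{|F|=\rho\}$. Applying Lemma \ref{lem.glue} to $\gamma,\gamma'$ with $\e\to0$, we see that $F(z')$ is a limit point of $\pi(P(t))$ as $t\to0$. This definable curve has at most two such limit points, whereas $\cH$ is infinite. The contradiction, and the same argument in reversed time, show that the eigenvalues are $-\lambda\pm i\omega$ and $\mu\pm i\omega'$ with $\omega,\omega'>0$.

{\it Coordinates.} The stable eigenvalues have a common real part, and so do the unstable ones. In this case the flow is $C^{1+\vartheta}$ linearizable near $\sigma$ for some $\vartheta\in(0,1)$ \cite{Ha,Ne}. So in coordinates $(x,y)\in\C^2$ of this class it is
\begin{equation}\label{eq.focus}
 \dot x=(-\lambda+i\omega)x,\qquad \dot y=(\mu+i\omega')y,\qquad |x|,|y|\le1 .
\end{equation}
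Let $\Sigma$ and $R$ be as in Section \ref{sec.nontangent}, with $\Sigma$ outside this block. For $z\in\Sigma$, write $(x(z),e^{ib(z)})$ for the point where its orbit last left the block, and $(e^{ia(z)},y(z))$ for the point where it next enters. If $z'=Rz$ and the passage through the block lasts $T$, then
\begin{equation}\label{eq.return}
 y(z)=e^{-\mu T}e^{i(b(z')-\omega'T)},\qquad x(z')=e^{-\lambda T}e^{i(a(z)+\omega T)} .
\end{equation}
By nontangency, the rank two maps $dx$ and $dy$ have different kernels at $0\in\Sigma$. Thus $|z|\le C(|x(z)|+|y(z)|)$. Moreover, after rotating $x$ and $y$, we have $\operatorname{Im}dy=\kappa\operatorname{Im}dx$ at $0$ for some $\kappa\ne0$. Hence
\[
 \alpha=\operatorname{Re}x,\qquad\beta=\operatorname{Re}y,\qquad h=\operatorname{Im}y
\]
are coordinates on $\Sigma$, and
\begin{equation}\label{eq.h}
 h-\kappa\operatorname{Im}x=O(|z|^{1+\vartheta}),\qquad d(h-\kappa\operatorname{Im}x)=O(|z|^{\vartheta}).
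\end{equation}

{\it The frequencies are commensurable.} By Lemma \ref{lem.glue}, for each large $n$ some homoclinic orbit follows $\gamma$ twice, with passage time $T_n\in[0.9\cdot2^n,1.1\cdot2^n]$. Its two points $z,z'$ in $\Sigma$ satisfy $x(z)=0$ and $y(z')=0$. So $|z|\le Ce^{-\mu T_n}$ and $|z'|\le Ce^{-\lambda T_n}$. By \eqref{eq.return} and \eqref{eq.h},
\begin{equation}\label{eq.sines}
 |\sin(a(0)+\omega T_n)|+|\sin(b(0)-\omega'T_n)|\le Ce^{-c2^n}.
\end{equation}
Hence $\omega(T_{n+1}-T_n)/\pi$ and $\omega'(T_{n+1}-T_n)/\pi$ are within $Ce^{-c2^n}$ of positive integers $p_n$ and $q_n$ of size $O(2^n)$. The integers $p_nq_{n+1}-p_{n+1}q_n$ tend to zero. Therefore $p_n/q_n$ is eventually constant, and it equals its limit $\omega/\omega'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.closed}]
A hyperbolic closed orbit $O\subset\cC$ is a saddle. Reversing time if necessary, assume $\dim W^u(O)=2$. Its Poincar\'e map $R_O$ then has a two-dimensional local stable manifold $W$. By Proposition \ref{pro.nontangent}, the section contains a smooth arc $S(t)$ of $W^s(\sigma)$ which meets the local unstable curve at $S(0)$ and is not tangent to it.

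Fix $\e>0$ and let $N$ be large. For $p\in W$, follow the orbit of $p$ for about $N/2$ turns, and then jump to the orbit of $S(0)$ so as to reach $S(0)$ after $N$ turns. Shadowing gives $t$ such that $R_O^{-N}S(t)$ is $\e$-close to $p$, with all intermediate iterates near the fixed point. By nontangency, $|t|\le Ce^{-cN}$.

Apply Lemma \ref{lem.linear} to $R_O^{-1}$ with large $k$. As before, a fixed Taylor polynomial $P$ of $F\circ S$ satisfies $F(R_O^{-N}S(t))=B^NP(t)+o(1)$. So the surface $F(W)$ lies within distance $C\e$ of the curve $B^NP$. But the part of a polynomial curve of bounded degree in a fixed ball consists of boundedly many arcs of bounded length. It is covered by $C/\e$ balls of radius $\e$, and this is a contradiction for small $\e$.
\end{proof}

\section{Proof of Theorem \ref{thm.global}}\label{sec.global}

Let $\Lambda=M$, and suppose that $\cC$ has a closed neighborhood $\mathcal N$ with $\CR(\phi)\cap\mathcal N=\cC$. By Proposition \ref{pro.closed}, there is no hyperbolic closed orbit in $\mathcal N$. We derive a contradiction by studying the return map $R$ near a nontangent $\gamma\in\cH$. All orbits of $R$ below make long passages by $\sigma$, and so lie in $\mathcal N$.

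\subsection{Branches of the return map}

We keep the coordinates $(\alpha,\beta,h)$ and put
\[
 g_u(T)=e^{-\mu T}\sin(b(0)-\omega'T),\qquad g_s(T)=\kappa e^{-\lambda T}\sin(a(0)+\omega T).
\]
The zero sets of these functions have a common period. By \eqref{eq.sines} they intersect, so the common zeros form an arithmetic progression.

By reversing time, assume $\lambda\ge\mu$. Let $T_*$ be large, and let $J$ be a set of common zeros in $[T_*,(1+\vartheta/2)T_*]$. With a small fixed $c_0>0$, put
\[
 s=2e^{-\mu T_*},\qquad\rho=c_0e^{-\mu\max J},\qquad\zeta=s^{1+\vartheta},\qquad Z=\{|\alpha|,|\beta|\le s,\ |h|\le\rho\}.
\]
Note that $\zeta/\rho\to0$ as $T_*\to\infty$.

Given $j\in J$ and $(\alpha,\beta',h)\in Z$, equations \eqref{eq.return} have a unique solution $z=(\alpha,\beta,h)$, $z'=(\alpha',\beta',h')$ with $T$ near $j$. Indeed, the imaginary part of the first equation determines $T$, with $|\partial T/\partial h|$ comparable to $e^{\mu j}$. The unknowns $\beta,\alpha',h'$ inside $a(z)$ and $b(z')$ vary by exponentially small amounts, so the implicit function theorem applies. This defines a branch of $R$, which we write as
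\[
 (\alpha',\beta,h')=\Psi_j(\alpha,\beta',h).
\]
We call $j$ its {\it letter}. By \eqref{eq.return} and \eqref{eq.h},
\begin{equation}\label{eq.cross}
 \frac{\partial\Psi_j}{\partial(\alpha,\beta')}=O(s^\vartheta),\quad
 \frac{\partial\beta}{\partial h}=O(1),\quad
 \frac{\partial\alpha'}{\partial h}=O(e^{(\mu-\lambda)j}),\quad
 \frac{\partial h'}{\partial h}=\frac{g_s'(T)}{g_u'(T)}+o(1).
\end{equation}

Suppose that $\lambda>\mu$, and take $J=\{T_*\}$. Then $\Psi_j$ maps $Z$ into itself. It is a contraction for a maximum norm which gives $h$ a large fixed weight. Its fixed point is a hyperbolic fixed point of $R$, which is impossible. Hence $\lambda=\mu$.

Now $|\partial h'/\partial h|$ is bounded and bounded away from zero. Also, every passage with $T\ge T_*-1$ and $|z|,|z'|\le Cs$ satisfies
\begin{equation}\label{eq.levels}
 h(z)=g_u(T)+O(\zeta),\qquad h(z')=g_s(T)+O(\zeta).
\end{equation}
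By \eqref{eq.cross}, the set of points whose full orbits follow these branches in $Z$ is partially hyperbolic, with three line bundles $E^s\oplus E^c\oplus E^u$. The situation is symmetric under reversal of time.

For convenience, extend $\Psi_j$ continuously to all $h\in\R$. For $|h|>\rho$, let the first two components be constant in $h$, and let the third be affine of slope $\pm1$, so that it remains monotone. We use the following standard consequences of \eqref{eq.cross}; compare \cite{HPS}. The constants do not depend on $T_*$.
\begin{enumerate}
\item[{\bf(P1)}] The points with a given itinerary $\bj\in J^\Z$ form a {\it center line} $\ell_\bj$. It is a $C$-Lipschitz graph over the $h$-axis and depends continuously on $\bj$. The map $R$ takes it onto the next center line and is $C$-bi-Lipschitz there.
\item[{\bf(P2)}] Suppose that an orbit segment $z_0,\dots,z_m$ follows the letters $j_0,\dots,j_{m-1}$ of $\bj$, and let $d_k$ be the distance from $z_k$ to $R^k\ell_\bj$. Then there is $w\in\ell_\bj$ with
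\[
 |z_k-R^kw|\le C(2^{-k}d_0+2^{k-m}d_m).
\]
The difference of the $h$-coordinates is at most $s^\vartheta$ times this bound, and so is $O(\zeta)$. The same holds for half-infinite segments, with one term omitted.
\item[{\bf(P3)}] Let $\mathcal K=\{|\delta\beta|,|\delta h|\le c_1|\delta\alpha|\}$, with $c_1>0$ small and fixed. Each inverse branch maps $\mathcal K$ into $\{|\delta\beta|,|\delta h|\le Cs^\vartheta|\delta\alpha|\}$. This holds for tangent vectors and for differences of points.
\end{enumerate}
For (P1), prescribe $h$ at one time and solve for $\alpha$ forward, for $\beta$ backward, and for $h$ away from that time. By \eqref{eq.cross} this is a contraction in a space of sequences with exponential weights. The same estimate, with $h$ matched at the middle of the segment, gives (P2). Property (P3) follows from \eqref{eq.cross} and the mean value theorem.

\begin{lem}\label{lem.neutral}
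For each $a>0$ there is $D$ with the following property. If $v_0,\dots,v_L$ is an orbit of tangent vectors along the branches in $Z$, and $v_0\notin\mathcal K$, then $|v_k|\le De^{a(L-k)}|v_L|$ for $0\le k\le L$.
\end{lem}

\begin{proof}
By (P3), no $v_k$ lies in $\mathcal K$. If the lemma fails, averaging along longer and longer segments gives an ergodic measure on $Z$ with a negative Lyapunov exponent in $E^c\oplus E^u$. Its center exponent is negative, so it has no zero exponent. By Katok's closing lemma \cite{Ka}, there are hyperbolic periodic orbits arbitrarily close to its support. This is impossible.
\end{proof}

\subsection{An invariant set with positive entropy}

\begin{lem}\label{lem.entropy}
For suitable $c_0$, large $T_*$ and suitable $J$, the branches have an ergodic invariant measure whose support $Y$ lies in $\operatorname{int}Z$ and whose image in $J^\Z$ has positive entropy.
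\end{lem}

\begin{proof}
By the variational principle, it suffices to realize exponentially many words in a fixed compact subset of $\operatorname{int}Z$.

{\it Case 1: $|g_s|\not\equiv|g_u|$.} For a common zero $j$, we have
\[
 |g_s(j+t)/g_u(j+t)|=|\kappa\sin\omega t/\sin\omega't|.
\]
This is either less than $1$ for all small $t\ne0$ or greater than $1$ for all small $t\neq0$. Let $J$ consist of two consecutive common zeros, and take $c_0$ small and then $T_*$ large. By \eqref{eq.levels}, either $R$ or $R^{-1}$ maps the part $|h|\le\rho$ of every center line strictly inside the same part of its image. So every itinerary is realized in a compact subset of $\operatorname{int}Z$.

{\it Case 2: $g_s=\pm g_u$.} Let $J$ be the set of all zeros in $[T_*,(1+\vartheta/2)T_*]$. By \eqref{eq.levels}, two passages change $h$ by $O(\zeta)$. Also $R^2$ preserves the order on center lines.

Apply Lemma \ref{lem.glue} to all finite words in the two times $(1+\vartheta/6)T_*$ and $(1+\vartheta/3)T_*$, with accuracy much smaller than $\vartheta$. The resulting homoclinic orbits satisfy $|\alpha|,|\beta|\le s/2$, begin and end with $h=O(\zeta)$, and follow our branches whenever $|h|\le\rho$. If they all stay in $|h|\le3\rho/4$, we are done.

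Otherwise one of them, observed at even times, crosses $[\rho/4,\rho/2]$ or $[-\rho/2,-\rho/4]$ in both directions. The two possibilities are symmetric, so consider the first. We obtain an {\it ascending} segment of even length, which goes from $h\le\rho/4$ to $h\ge\rho/2$, and a {\it descending} one. At even times both stay within $O(\zeta)$ of $[\rho/4,\rho/2]$.

We use their words to steer an orbit which starts at $h=3\rho/8$. By (P2), we may alter an itinerary after time $m$ while changing the height at each time $k\le m$ by at most $C\zeta2^{k-m}$. Suppose that at an even time the height is $3\rho/8+O(\zeta)$. If it is below $3\rho/8$, continue with the ascending word. By (P2) and preservation of order, at even times our orbit stays above the ascending segment, up to $O(\zeta)$. Stop at the first even time when $h\ge3\rho/8$. If instead the height is above $3\rho/8$, use the descending word in the same way. Then append two arbitrary letters, and repeat.

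These orbits remain in $|h|\le3\rho/4$. The steering words have bounded length, so the arbitrary letters give exponentially many words.
\end{proof}

\subsection{Center intervals cannot collapse}

Fix $Z$ and $Y$ from Lemma \ref{lem.entropy}. We measure intervals of center lines by the coordinate $h$.

Call a point $y$ {\it rich} if there are $a_0>0$ and a compact set $Z_0\subset\operatorname{int}Z$ with the following property. In every neighborhood of $y$, the points whose forward orbits follow the branches in $Z_0$ realize at least $e^{a_0L}$ words of length $L$, for all large $L$. By the Shannon--McMillan--Breiman theorem, every point of $Y$ is rich, both for $R$ and for $R^{-1}$.

Say that {\it intervals collapse to $y$} if there are $l>0$ and a compact set $Z_0\subset\operatorname{int}Z$ with the following property. Every neighborhood of $y$ contains $R^mI$ for some $m\ge0$ and some center interval $I$ of length $l$ with $I,RI,\dots,R^mI\subset Z_0$. By (P1), $m\to\infty$ as the neighborhood shrinks.

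\begin{lem}\label{lem.collapse}
Intervals do not collapse to a rich point. The same holds for $R^{-1}$.
\end{lem}

\begin{proof}
Suppose that they collapse to a rich point $y$. Fix a shadowing accuracy $\e$ much smaller than $l$ and than $\dist(Z_0,\partial Z)$, and so small that shadowing orbits keep their letters. Let $d$ correspond to $\e$. The points whose forward orbits stay in $Z_0$ form a compact set, and their $\omega$-limit sets lie in $\cC$. So they are joined to $\sigma$ by $d/2$-pseudotrajectories of bounded length.

Let $L$ be large, and take $I$ with $R^mI$ very close to $y$. Follow the orbit of the midpoint of $I$ up to step $m$, then any of the $e^{a_0L}$ words which start near $y$, and then go to $\sigma$ and rest there. Shadowing gives orbits $(z_k)$ in $W^s(\sigma)$. The points $z_{m+L}$ lie on finitely many smooth compact arcs of $W^s(\sigma)\cap\Sigma$, independent of $L$ and $I$. Different words give $(L,\eta')$-separated points for $R^{-1}$, with a fixed $\eta'>0$.

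Apply Lemma \ref{lem.neutral}, and Lemma \ref{lem.yomdin} for $R^{-1}$ with $i=0$ and $a=\chi=a_0/3$. They show that the tangent line of $W^s(\sigma)\cap\Sigma$ at $z_{m+1}$ lies outside $\mathcal K$ for at most $Ce^{2a_0L/3}$ words. So we can fix $L$, independently of $I$, and choose one of the orbits $(z_k)$ for which this line is in $\mathcal K$. By (P3), the tangent line at $z_m$ lies well inside $\mathcal K$.

The point $z_m$ reaches $W^s_\loc(\sigma)$ in a time bounded independently of $I$. Hence there is $\e'\in(0,\e)$, also independent of $I$, with the following property. If the forward orbit of $z_m'\in\Sigma$ follows that of $z_m$ within $\e'$ forever, then $z'_m$ lies on the same short arc of $W^s(\sigma)\cap\Sigma$, and
\begin{equation}\label{eq.chord}
 z_m'-z_m\in\mathcal K.
\end{equation}

By (P2), the segment $z_0,\dots,z_m$ accompanies the orbit of a point $w$ on the center line of $I$. As $\e\ll l$ and $m$ is large, $w\in I$. Let $w'$ be an endpoint of $I$. By (P1) and (P2),
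\[
 |R^{m-k}w'-z_{m-k}|\le C^k\operatorname{diam}R^mI+C(2^{-k}+2^{k-m}).
\]
We make the right side as small as we wish by choosing first $k$ and then $I$. So the pseudotrajectory which follows $w'$ up to step $m-k$, and then the chosen orbit, is $\e'$-shadowed by an orbit $(z'_j)$.

This orbit has the same letters as $(z_j)$ for $0\le j<m$, and it satisfies \eq{}\eqref{eq.chord}. By (P3),
\[
 |h(z_0')-h(z_0)|\le Cs^\vartheta|\alpha(z_0')-\alpha(z_0)|\le Cs^\vartheta l .
\]
But $z_0$ is near the midpoint of $I$ and $z_0'$ is near an endpoint, so the left side is at least $l/4$. Since $s$ is small, this is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.global}]
We first claim:
\begin{enumerate}
\item[{\bf(E)}] For every $l>0$, all forward and backward iterates of a sufficiently short center interval with an endpoint in $Y$ have length less than $l$.
\end{enumerate}
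Otherwise, for some small $l$, arbitrarily short such intervals grow to length $l$. Stop at the first time when this happens, shorten them to length exactly $l$, and reverse time. We obtain intervals collapsing to a point of $Y$, contrary to Lemma \ref{lem.collapse}.

Take a recurrent point $y\in Y$. Close up its orbit at a very close return, and shadow the periodic pseudotrajectory with high accuracy. The shadowing orbit stays near $Y$ and has a periodic itinerary $\bj$. Let $g$ be the iterate of $R$ by twice the period. It is an increasing homeomorphism of $\ell_\bj$ with an orbit which stays near $y$. So it has a fixed point near $y$, whose $R$-orbit is near $Y$.

The map $g$ is not the identity on any small interval about this fixed point. If it were, a pseudotrajectory could drift slowly along that interval. Its shadowing orbit would lie in the interval, by (P1), and so would be periodic and could not follow the drift. Hence there are a fixed point $p$ of $g$ near $y$ and a small interval of $\ell_\bj$ which converges to $p$ under $g$ or under $g^{-1}$. Reversing time if necessary, intervals collapse to $p$.

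It remains to show that $p$ is rich. Let $y'\in Y$ be close to $y$. The itineraries of $p$ and $y'$ agree on a long central block. Form the itinerary with the past of $p$ and the future of $y'$. By (P1) and (P2), its center line contains a point $q$ close to $p$ which is backward asymptotic to $p$. By (P2) again, $q$ is forward asymptotic to a point close to $y'$ on the center line of $y'$. By (E), the forward orbit of $q$ stays near $Y$, provided that $p$ and $y'$ are close enough to $y$.

As $y'$ ranges over a fixed neighborhood of $y$ in $Y$, these forward orbits realize exponentially many words. The points $q$ converge to $p$ uniformly under backward iteration by multiples of the period. Thus $p$ is rich, which contradicts Lemma \ref{lem.collapse}.

We conclude that every neighborhood of $\cC$ contains chain recurrent points outside $\cC$. If $\CR(\phi)=M$, then the chain classes are the connected components of $M$, and every hyperbolic singularity is attached. This proves the last assertion.
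\end{proof}

\section{Construction of the examples}\label{sec.examples}

The examples come from the following result of Murakami \cite[Theorem 1.3]{Mu}. Let $P$ be a continuous surjection between compact metric spaces which intertwines two flows. Suppose that $P$ maps a closed orbit to a singularity, and maps the complement of the orbit bijectively onto the complement of the singularity. Then the standard shadowing property passes from the first flow to the second.

On $(\R/\Pi\Z)\times[-1,1]^2$, where $\Pi>0$, consider the flow
\[
 \dot\theta=1,\qquad\dot\xi=-\lambda\xi,\qquad\dot\eta=\mu\eta .
\]
Attach a flow tube joining a small neighborhood of $(\theta,\xi)=(0,0)$ in $\{\eta=1\}$ to a small neighborhood of $(\theta,\eta)=(0,0)$ in $\{\xi=1\}$. Let its transit time be one, and let its transition map interchange the two coordinates. The hyperbolic closed orbit $O=\{\xi=\eta=0\}$ then has a transverse homoclinic orbit. By the Smale--Birkhoff theorem, these two orbits lie in a transitive locally maximal hyperbolic set $\Lambda_1$, which has the standard shadowing property (see \cite{FH}).

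Inside the block, the points of $\Lambda_1$ satisfy $\xi,\eta\ge0$. Those with $\xi>0$ have come from the tube, so their entry angle $\theta+\lambda^{-1}\log\xi$ is close to zero. Those with $\eta>0$ have exit angle $\theta-\mu^{-1}\log\eta$ close to zero.

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in Theorem \ref{thm.spectrum}]
Choose $\Pi$ with $\omega\Pi,\omega'\Pi\in2\pi\Z$. Put the linear field \eqref{eq.focus} in a chart of $S^4$, and define
\[
 P(\theta,\xi,\eta)=(\xi e^{i\omega\theta},\eta e^{i\omega'\theta}).
\]
This map intertwines the two local flows. Near $\theta=0$, parametrize the exit and entry sections by
\[
 \bigl((\xi+ih)e^{i\omega\theta},e^{i\omega'\theta}\bigr)\qquad\text{and}\qquad\bigl(e^{i\omega\theta},(\eta+ih)e^{i\omega'\theta}\bigr).
\]
Join them outside the block by a smooth flow tube with transit time one and transition map
\begin{equation}\label{eq.tube}
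 (\theta,\xi,h)\longmapsto(\theta_{\rm in},\eta_{\rm in},h_{\rm in})=(\xi,\theta,\pm h),
\end{equation}
where the sign is dictated by orientation. Extend the vector field smoothly to $S^4$, and extend $P$ along the tube by the flow.

The map $P$ takes $O$ to the singularity. It takes the rest of $\Lambda_1$ injectively to regular points: in the block, $|x|$ and $|y|$ determine $\xi$ and $\eta$, and a nonzero coordinate determines the small entry or exit angle, hence $\theta$. Thus $P(\Lambda_1)$ is a transitive set with the standard shadowing property, and the singularity is attached to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
Take $\lambda=\mu=1$, $\Pi=2\pi$ and $N=r+1$. Use the linear field $\operatorname{diag}(-1,-N,1,N)$ in coordinates $(x_1,x_2,y_1,y_2)$, and put
\[
 P(\theta,\xi,\eta)=\bigl(\xi,\ \xi^N\sin(\theta+\log\xi),\ \eta,\ \eta^N\sin(\theta-\log\eta)\bigr).
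\]
Here the second component is zero for $\xi\le0$, and the fourth is zero for $\eta\le0$. The map $P$ is $C^r$ and intertwines the local flows.

On the entry section $\{x_1=1\}$ use the coordinates
\[
 \theta=\arcsin x_2,\qquad\eta=y_1,\qquad h=y_2-\eta^N\sin(\theta-\log\eta),
\]
and use the analogous coordinates on the exit section $\{y_1=1\}$. In the original coordinates, \eqref{eq.tube} is a smooth diffeomorphism composed on each side with a $C^r$ shear. Each shear is the time-one map of a $C^r$ vector field. So \eqref{eq.tube} is the transition map of a $C^r$ vector field on a tube. The map $P$ is injective on $\Lambda_1\setminus O$ for the same reason as before, and we conclude in the same way.
\end{proof}

\end{document}
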